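\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\overline{\mathcal{U}}}
\newcommand{\cM}{\overline{\mathcal{M}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Gauss}{Gauss}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}

\title{Projectivity of the moduli of stable ramified maps}
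\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kim--Kresch--Oh stack of stable ramified maps, from curves to
Fulton--MacPherson degenerations of a smooth projective variety, has a projective
coarse moduli space, and we exhibit an ample line bundle. It follows that this
stack embeds in a smooth proper Deligne--Mumford stack with projective coarse space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to compactify a space of maps from smooth curves.
Kontsevich's stable maps keep the target fixed, and allow the map to ramify and to
contract components. The admissible covers of Harris and Mumford \cite{HM} keep the
ramification fixed, and allow the target curve to degenerate. Both constructions
lead to projective coarse moduli spaces \cite{FP,HM}.

Kim, Kresch and Oh \cite{KKO} extended the second construction to a smooth
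projective target $X$ of any dimension. Their stack $\cU_{g,\mu}(X,\beta)$
parametrizes finite maps from nodal curves to Fulton--MacPherson degenerations of
$X$, with ramification indices $\mu=(\mu_1,\dots,\mu_n)$ at the marked points and no
ramification at other smooth points. When all $\mu_i$ equal $1$, these are the
\emph{stable unramified maps}. They form one of the curve counting theories surveyed
in \cite{PT}. Nesterov \cite{Nes} proved that they compute the Gopakumar--Vafa
invariants of threefolds in Fano and primitive Calabi--Yau classes, and they have
since been applied to Torelli loci \cite{Torelli}.

The main theorem of \cite{KKO} says that $\cU_{g,\mu}(X,\beta)$ is a proper
Deligne--Mumford stack. This gives a coarse moduli space only as an algebraic space;
see \cite[\S5]{Moon}. Configuration spaces of \emph{points} on degenerate targets
are known to be projective \cite{FM,AF}, and they are used in \cite{KKO,AF} to prove
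properness for spaces of maps. The auxiliary points in those arguments are chosen
separately for each one-parameter family, so they do not provide a polarization. To
our knowledge, for $\dim X\geq 2$ it has remained open in general whether the coarse
space of $\cU_{g,\mu}(X,\beta)$ is projective, or even a scheme. We settle this.

\begin{introthm}\label{T:A}
Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $0$. For all $g$, $\mu$ and $\beta$, the coarse moduli space of
$\cU_{g,\mu}(X,\beta)$ is a projective scheme.
\end{introthm}

\subsection*{The Gauss morphism}
A stable ramified map $f\colon C\to W$ has a tangent direction at every point, which
defines $\gamma\colon C\to\bP(T_X)$. Stabilizing $\gamma$ gives a morphism
\[
\Gauss\colon \cU_{g,\mu}(X,\beta)\longrightarrow \cM_{g,n}(\bP(T_X))
\]
to a stack of ordinary stable maps. This morphism is usually not finite. It forgets
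the relative sizes and positions of the pieces of $C$ that lie in the new components
of $W$. Our task is to polarize its fibers.

\subsection*{Boundary line bundles}
The dual graph of $W$ is a rooted tree. Each edge $e$ has a smoothing parameter,
which is locally a section of a line bundle $D_e$ on the moduli stack. Let
$C_e\subset C$ be the subcurve that $e$ separates from the root. Let $d_e$ be the sum
of the contact orders of $C_e$ with the double locus corresponding to $e$, and set
\[
w_e=\#\{i: p_i\in C_e\}+2\deg\bigl(\gamma^*\cO(1)|_{C_e}\bigr).
\]
We show in Section~\ref{S:stack} that the expression
\begin{equation}\label{E:A}
A=-\sum_e\left[\binom{w_e}{2}d_e^2+\binom{w_e+1}{3}\right]D_e
\end{equation}
defines a line bundle on $\cU_{g,\mu}(X,\beta)$. Theorem~\ref{T:A} follows from a
more precise statement.

\begin{introthm}[= Theorem~\ref{T:ample}]\label{T:B}
Let $\Theta$ be an ample line bundle on the coarse space of $\cM_{g,n}(\bP(T_X))$.
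For all $a\gg0$, a positive multiple of $A+a\Gauss^*\Theta$ descends to an ample line
bundle on the coarse space of $\cU_{g,\mu}(X,\beta)$.
\end{introthm}

The nonlinear dependence on $d_e$ is necessary. Example~\ref{Ex:quintic} gives a
complete curve in a fiber of $\Gauss$ on which $\sum_e\phi(w_e,d_e)D_e$ has degree
zero whenever $\phi$ is affine in its second argument.

On a fiber of $\Gauss$, we write $A$ as a sum of effective classes of three kinds.
The first kind measures differences of positions inside a component of $W$; for
configurations of points these are the tautological bundles of the screens of
\cite{FM}. The second kind is built from the self-intersection of a hyperplane class
that has been rescaled to focus on one component of $W$. The third kind consists of
boundary divisors, whose coefficients are nonnegative because $d^2$ is convex. If
all these classes have degree zero on a curve, then the target and the image of the
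map do not move, and we conclude by the finiteness of covers with a given branch
locus. The combination of this finiteness with the Nakai--Moishezon criterion on the
fibers of an auxiliary morphism is used by Halpern-Leistner, Fernandez Herrero,
Jones and Ramkumar \cite{HFJR} for branchvarieties. The use of that criterion for
moduli spaces goes back to Koll\'ar \cite{Kol}.

\subsection*{Embeddings and blow-ups}
Projectivity has the following consequences.

\begin{introthm}[= Theorem~\ref{T:embed} + Corollary~\ref{C:blowup}]\label{T:C}
\leavevmode
\begin{enumerate}
\item The stack $\cU_{g,\mu}(X,\beta)$ admits a closed embedding into a smooth proper
Deligne--Mumford stack with projective coarse moduli space.
\item Let $V$ be a reduced irreducible component of its coarse space whose general
point has target $W=X$. Then $V$ is the blow-up, along a coherent ideal, of its image
in the coarse space of $\cM_{g,n}(X,\beta)$.
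\end{enumerate}
\end{introthm}

Part (2) is a weak form of the expectation in \cite[\S1.2]{Nes} that, for suitable
targets, unramified maps arise by blowing up the main component of the space of
stable maps. We do not identify the ideal, we do not bound the constant $a$ in
Theorem~\ref{T:B}, and we do not treat the intermediate spaces of
$\epsilon$-unramified maps of \cite{Nes}.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $0$. Schemes are of
finite type over $k$, and points are $k$-points. We fix a smooth connected projective
variety $X\subset\bP^N$ of positive dimension. We write $H$ for $\cO_X(1)$ and for all
its pullbacks. The bundle $\bP(T_X)$ parametrizes tangent lines, and $\cO(1)$ is its
relatively ample tautological bundle. Line bundles are written additively, and
pullbacks from the base of a family are suppressed. A divisor class on a smooth
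projective variety is \emph{effective up to $\equiv$} if it is numerically equivalent
to an effective divisor, possibly zero. We put $d_+=\max(d,0)$.

\section{The stack of stable ramified maps}\label{S:stack}

\subsection{Fulton--MacPherson degenerations}
We recall what we need from \cite{FM} and \cite[\S2]{KKO}. Let $X[m]$ be the
Fulton--MacPherson configuration space. Its universal family $X[m]^+\to X[m]$ is
flat, has sections $\sigma_1,\dots,\sigma_m$, and maps to $X$. A fiber $W$, together
with its map to $X$, is an \textbf{FM degeneration}.

The dual graph of $W$ is a tree. Its \textbf{root} is the blow-up of $X$ at finitely
many points. The other components are the \textbf{screens}. We draw the root at the
top, so a component is \emph{below} an edge if that edge separates it from the root.
A screen $v$ over $x\in X$ is a blow-up of $\bP(T_xX\oplus k)$ at finitely many points
of the affine part $T_xX$. It is glued to its parent along the hyperplane at infinity,
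and to its children along the exceptional divisors. The gluings use the natural
identifications of these divisors with $\bP(T_xX)$.

Let $W_v$ be the union of $v$ and its descendants. Contracting the descendants gives a
morphism $W_v\to\bP(T_xX\oplus k)$, well defined up to translations and homotheties
of $T_xX$. We call any of these morphisms a \textbf{frame} of $v$.

The blow-up construction of $X[m]^+$ gives the following facts.
\begin{enumerate}
\item[(F1)] The varieties $X[m]$ and $X[m]^+$ are smooth. The boundary of $X[m]$ is a
normal crossings divisor with smooth components $D_J$, for $J\subset\{1,\dots,m\}$
with $|J|\geq2$. The edges of $W_s$ correspond to the sets $J$ with $s\in D_J$, and
$\sigma_i(s)$ lies below $J$ exactly when $i\in J$. For every screen $v$ of $W_s$ there
are $i\neq j$ such that the edges above $v$ are exactly those that contain $i$ and $j$.
\item[(F2)] The pullback of $D_J$ to $X[m]^+$ is a sum $E_J+E_J'$ of two divisors. Over
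$s\in D_J$, the first consists of the components below $J$ and the second consists of
the others. Along $E_J\cap E'_J$ the family is \'etale locally the product of a smooth
variety and $\{z\tau=t\}$, where $z,\tau,t$ are equations of $E_J,E'_J,D_J$.
\item[(F3)] The variety $X[2]^+$ is the blow-up of $X[2]\times X$ along the graph of the
first point over $D_{\{1,2\}}$. The morphisms $X[m]\to X[2]$ and $X[m]^+\to X[2]^+$
that remember the points $i,j$ pull $D_{\{1,2\}}$ and $E_{\{1,2\}}$ back to
$\sum_{J\ni i,j}D_J$ and $\sum_{J\ni i,j}E_J$. If $v,i,j$ are as in (F1), then the
induced map from $W_v$ to the screen of $X[2]^+$ is a frame.
\end{enumerate}

A \textbf{family of FM degenerations} $\cW\to S$ is a family over $X$ that is \'etale
locally pulled back from some $X[m]^+\to X[m]$. We call such a local presentation a
\textbf{chart}. One can increase $m$ by adding sections \cite[\S2.6]{KKO}. Since our
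moduli stack is of finite type, we may fix one value of $m$ throughout. These
families form an algebraic stack $\fX$, and $X[m]\to\fX$ is a smooth atlas
\cite[\S2.8]{KKO}.

\subsection{Edge weights}

\begin{defn}
An \textbf{edge weight} $\nu$ on $\cW\to S$ assigns an integer to each edge of each
fiber $W_s$. We require that, in every chart, $s\mapsto\nu(s,J)$ be locally constant
on the preimage of $D_J$.
\end{defn}

Edge weights can be added and multiplied pointwise. In a small enough chart, $\nu$ is
given by constants $\nu_J$.

\begin{lem}\label{L:weights}
An edge weight $\nu$ determines line bundles $D(\nu)$ on $S$ and $E(\nu)$ on $\cW$,
which in small charts are the pullbacks of $\sum\nu_JD_J$ and $\sum\nu_JE_J$. If
$\nu\geq0$, the equations of $\sum\nu_JD_J$, $\sum\nu_JE_J$ and $\sum\nu_JE'_J$ glue
to sections
\[
t_\nu\in H^0(D(\nu)),\qquad z_\nu\in H^0(E(\nu)),\qquad
\tau_\nu\in H^0(D(\nu)-E(\nu))
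\]
with $z_\nu\tau_\nu=t_\nu$. The construction is additive in $\nu$ and commutes with
base change.
\end{lem}

\begin{proof}
Two charts are compared by a morphism to $R=X[m]\times_{\fX}X[m]$, and both
projections $R\to X[m]$ are smooth. Fix a point of $R$ and an edge of the fiber over
it, labeled $J$ in the first chart and $J'$ in the second. Near this point the
pullbacks of $D_J$ and $D_{J'}$ are equal. Indeed, both are reduced, and both are the
image of the part of the relative singular locus that corresponds to the edge. The
pullbacks of $E_J$ and $E_{J'}$ are then also equal, by (F2). These equalities of
Cartier divisors give canonical isomorphisms of line bundles. They respect the
sections and satisfy the cocycle condition, so we may pull them back and descend.
\end{proof}

The section $t_\nu$ may vanish identically, so $D(\nu)$ need not be effective for
$\nu\geq0$. Locally on $S$ we write $t_e,z_e,\tau_e$ for the sections attached to a
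single edge $e$.

\subsection{Rescaling along a path}

\begin{defn}
A \textbf{path} is an edge weight $P$ with values in $\{0,1\}$ such that, for each
$s$, the edges of weight $1$ are the edges above some component $v_P(s)$ of $W_s$.
We set
\[
L_P=-D(P),\qquad H_P=H-E(P),\qquad \cW_P=\{\tau_P\neq0\}\subset\cW .
\]
\end{defn}

If $v=v_P(s)$ is a screen, the fiber of $\cW_P$ over $s$ is the complement in $W_v$ of
the hyperplane at infinity of $v$.

Fix $x\in X$. Choose coordinates $\xi_0,\dots,\xi_N$ on $\bP^N$ with
$x=[1:0:\dots:0]$, and put $u_\alpha=\xi_\alpha/\xi_0$. The differentials $du_\alpha$
embed $\bP(T_xX\oplus k)$ in $\bP^N$. Let $\cW_P^\circ\subset\cW_P$ be the open subset
where $\xi_0\neq0$, and put
\[
y_0=\xi_0\tau_P\in H^0(\cW,H_P-L_P).
\]

\begin{lem}\label{L:rescale}
There are sections $y_1,\dots,y_N$ of $\pr_1^*H_P$ on $\cW\times_S\cW_P^\circ$ with
the following property. Suppose that $v=v_P(s)$ is a screen over $x$, and that
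$q\in\cW_P^\circ$ lies over $s$. Then $y_0,y_1(-,q),\dots,y_N(-,q)$ have no common zero
on $W_s$. After trivializing $L_P$ at $s$, they define a morphism $W_s\to\bP^N$ whose
restriction to $W_v$ is a frame sending $q$ to the origin.
\end{lem}

\begin{proof}
We first work on the universal family, over a neighborhood of a point of $X[m]$.
Write $t,z,\tau$ for $t_P,z_P,\tau_P$, and set
\begin{equation}\label{E:y}
y_\alpha(p,q)=\frac{\xi_\alpha(p)-u_\alpha(q)\,\xi_0(p)}{z(p)} .
\end{equation}
This is regular where $z(p)\neq0$. Consider a point $(p,q)$ with $z(p)=0$. By (F1),
we may assume that $P$ consists of the sets $J$ containing two given indices $i,j$.
The points $p$, $q$ and $\sigma_i$ have the same image in $X$, and $\xi_0$ does not
vanish there. By (F3), we have an equality of ideals
\[
\bigl(t,\ u_1(p)-u_1(\sigma_i),\ \dots,\ u_N(p)-u_N(\sigma_i)\bigr)=(z(p)).
\]
The same holds with $q$ in place of $p$, and $(z(q))=(t)$ because $\tau(q)$ is a unit.
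Thus $u_\alpha(q)-u_\alpha(\sigma_i)\in(t)$, and
\begin{equation}\label{E:ideal}
\bigl(t,\ u_1(p)-u_1(q),\ \dots,\ u_N(p)-u_N(q)\bigr)=(z(p)).
\end{equation}
So \eqref{E:y} is regular. The denominator $z(p)$ is a nonzerodivisor, and it remains
one after smooth base change. Hence \eqref{E:y} determines $y_\alpha$ uniquely over
$X[m]\times_\fX X[m]$, and these sections glue on any family as in
Lemma~\ref{L:weights}.

Now let $s,v,q$ be as in the statement, so that $u_\alpha(q)=0$. If $p\in W_s$ does
not lie over $x$, then $z(p)\neq 0$ and $\xi_\alpha(p)\neq0$ for some $\alpha\geq1$.
If $p$ lies over $x$, then \eqref{E:ideal} shows that $y_0,\dots,y_N$ do not all vanish
at $p$. Finally, the functions $(u_\alpha-u_\alpha(\sigma_i))/t$ are affine coordinates
on the screen of $X[2]^+$, so they define a frame of $v$ by (F3). The functions
$y_\alpha(-,q)/y_0$ are obtained from them by subtracting their values at $q$.
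\end{proof}

\subsection{Stable ramified maps}

\begin{defn}[{\cite[Def.~3.1.1]{KKO}}]\label{D:map}
Let $(C,p_1,\dots,p_n)$ be a connected prestable curve of genus $g$, and let $W$ be an
FM degeneration. A morphism $f\colon C\to W$ of class $\beta$ in $X$ is a
\textbf{stable ramified map} if the following hold.
\begin{enumerate}
\item The preimage of the smooth locus of $W$ is the smooth locus of $C$. There, $f$ is
unramified away from the $p_i$, and has ramification index $\mu_i$ at $p_i$.
\item The points $f(p_i)$ are distinct.
\item The two branches at a node $p$ map to the two components through $f(p)$, and have
the same contact order $\ell_p$ with the double locus.
\item A screen without children contains two of the points $f(p_i)$, or a component of
$f(C)$ that is not a line. A screen with exactly one child contains some $f(p_i)$, or
a component of $f(C)$ that is not a line through the blown-up point.
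\end{enumerate}
\end{defn}

In a family $\pi\colon\cC\to S$, conditions (1) and (3) are imposed
scheme-theoretically \cite[Def.~3.2.1]{KKO}. In particular, if $\lambda\lambda'=s_p$ is
a formal equation of $\cC$ at a node $p$ over the edge $e$, then up to units
\begin{equation}\label{E:adm}
f^*z_e=\lambda^{\ell_p},\qquad f^*\tau_e=(\lambda')^{\ell_p},\qquad
t_e=s_p^{\ell_p}.
\end{equation}

\begin{thm}[{\cite[Thm.~4.2.3]{KKO}}]
Stable ramified maps form a proper Deligne--Mumford stack
$\cU=\cU_{g,\mu}(X,\beta)$.
\end{thm}

We write $U$ for its coarse moduli space, which is a proper algebraic space.

\begin{rem}\label{R:up}
The map $f$ is finite. A component of $C$ that lies in a screen meets the hyperplane
at infinity, so a node joins it to a component in the parent. Repeating this gives a
chain of components that climbs to the root. Together with (4), this shows that every
screen contains a component of $C$.
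\end{rem}

\subsection{The Gauss morphism}
For every family of stable ramified maps, the projectivized differential extends to a
natural morphism $\gamma\colon\cC\to\bP(T_X)$ over $X$. This is the Tangent Line Map
Condition of \cite[\S3.2]{KKO}. On a component that lies in a screen over $x$, it
records the direction in $T_xX$ of the tangent line, computed in any frame. As the
characteristic is $0$, it is constant on that component exactly when the image is a
line.

The prestable map $(\cC,p_1,\dots,p_n,\gamma)$ is nonconstant on every fiber, so it has
a stabilization \cite{BM}. This defines $\Gauss\colon\cU\to\cM$, where
$\cM=\cM_{g,n}(\bP(T_X))$ is the union of the stacks of stable maps in the finitely many
curve classes that occur. The coarse space $M$ of $\cM$ is projective \cite{FP,AV}.

\begin{notn}
For an edge $e$, let $C_e$ be the union of the components of $C$ below $e$. Let $d_e$
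be the sum of the $\ell_p$ over the nodes $p$ that map to the double locus of $e$. Set
$w_e=\#\{i:p_i\in C_e\}+2\deg(\gamma^*\cO(1)|_{C_e})$.
\end{notn}

\begin{lem}\label{L:dw}
\leavevmode
\begin{enumerate}
\item The functions $d$ and $w$ are edge weights. So is $e\mapsto\deg(F|_{C_e})$, for
any line bundle $F$ on $\cC$.
\item Every edge has $d_e\geq1$ and $w_e\geq2$.
\item Let $e$ join a screen $v$ to its parent, and let $e'$ join $v$ to a child. Then
$d_{e'}\leq d_e$. The inequality is strict if some component of $f(C)$ in $v$ is not a
line through the point blown up at $e'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restrict to the reduced zero locus of $t_e$. By \eqref{E:adm}, all $s_p$ for nodes
over $e$ vanish there. Separating these nodes splits the curve into two flat families,
one of which has fibers $C_e$. The contact orders, the markings on $C_e$ and the
degrees on $C_e$ are therefore locally constant.

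(2) The first bound follows from Remark~\ref{R:up}. The bundle $\gamma^*\cO(1)$ has
nonnegative degree on each component in a screen, and positive degree if the image is
not a line. So the second bound follows from Definition~\ref{D:map}(4), applied to a
screen without children below $e$.

(3) The hyperplane class of $v$ minus the exceptional divisor of $e'$ is globally
generated, and defines the projection from the blown-up point. Its degree on the part
of $C$ in $v$ is $d_e-d_{e'}$.
\end{proof}

We can now make \eqref{E:A} precise.

\begin{defn}\label{D:A}
We set $A=-D(c)$, where $c$ is the edge weight
\[
c=\binom w2d^2+\binom{w+1}3=\binom w2(d^2+1)+\binom w3 .
\]
By Lemma~\ref{L:weights}, this is a line bundle on $\cU$.
\end{defn}

\section{Effective classes on the fibers of the Gauss morphism}\label{S:eff}

\subsection{Vertical families and their cores}
Consider a family over a smooth connected variety $B$. Call an edge $e$ of $W_b$
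\textbf{persistent} if $t_e$ vanishes identically near $b$. In a connected chart, these
are the sets $J$ such that the whole chart maps to $D_J$. Hence the persistent edges form
a finite \'etale cover of $B$, on which every edge weight is locally constant. Let
$B^\circ\subset B$ be the dense open subset over which all edges are persistent.

\begin{defn}
A \textbf{vertical family} is a morphism $B\to\cU$ from a smooth connected projective
variety such that the cover of persistent edges is trivial and the induced family of
stable maps to $\bP(T_X)$ is a product.
\end{defn}

For the rest of this section we fix a vertical family $\pi\colon\cC\to B$. The fibers
$W_b$ for $b\in B^\circ$ have a common tree $\Gamma$. Let
$\gamma_0\colon C_0\to\bP(T_X)$ be the constant stable map, and let
$\st\colon\cC\to C_0\times B$ be the stabilization morphism. It contracts trees of
rational curves and satisfies $\st_*\cO=\cO$.

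\begin{defn}
A \textbf{core} is one of the following.
\begin{enumerate}
\item A marking $p_i$. It has multiplicity $1$, and its only \textbf{point} is $p_i$.
\item An irreducible component $Z$ of $C_0$ that maps to a point of $X$ and on which
$\gamma_0$ is nonconstant. It has multiplicity
$2\deg(\gamma_0^*\cO(1)|_Z)\geq2$. Its \textbf{points} are the points of the open subset
$Z^\circ\subset Z$ obtained by removing the nodes and markings of $C_0$.
\end{enumerate}
\end{defn}

For a core $Z$, let $Z_b$ be the component of $C_b$ that maps birationally onto $Z$. It
lies in a screen. Thus every core $a$ lies over a fixed point of $X$, and lies on a well
defined component of each $W_b$. Let $P_a$ be the indicator function of the edges above
that component.

\begin{lem}\label{L:cores}
\leavevmode
\begin{enumerate}
\item Each $P_a$ is a path, and $w$ is the sum of the $P_a$ counted with multiplicity.
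\item For a core $Z$, the map $f$ sends $\st^{-1}(Z^\circ\times B)$ into $\cW_{P_Z}$.
\item Suppose that $W_b$ has a screen over $x$. The value of $d$ on the top edge over $x$
is the multiplicity $d_x$ at $x$ of the image cycle of $C_0$ in $X$. In particular, it
does not depend on $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near any $b$, choose a section of $\cC$ through smooth points of the fibers that
follows the core. For a marking take the marking. For $Z$ take $\{q\}\times B$, where
$\st$ is an isomorphism near $(q,b)$. Over the zero locus of $t_e$, exactly one of
$z_e,\tau_e$ vanishes at each point of this section, and the core is below $e$ when
$z_e$ does. So this condition is open and closed. The formula for $w$ holds because the
components of $C_e$ on which $\gamma$ is nonconstant are exactly the curves $Z_b$ below
$e$.

(2) Let $q\in Z^\circ$, and let $v$ be the screen containing $Z_b$. The fiber
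$\st^{-1}(q,b)$ is either a smooth point of $C_b$ on $Z_b$, or a tree $T$ that meets the
rest of $C_b$ in one point of $Z_b$. The first case is clear. In the second, apply
Remark~\ref{R:up} to any component of $T$. Components in the root are not contracted by
$\st$, so the climbing chain must leave $T$ through $Z_b$. Hence every component of $T$
lies strictly below $v$.

(3) This value is the intersection number of the part of $C_b$ in the root with the
exceptional divisor over $x$.
\end{proof}

Let $\fA$ be a finite set in which each core is repeated according to its multiplicity.
For $I\subset\fA$, the product $P_I=\prod_{a\in I}P_a$ is a path. We abbreviate
$L_{P_I},H_{P_I},v_{P_I}$ to $L_I,H_I,v_I$. Since $\sum_{|I|=j}P_I=\binom wj$,
Definition~\ref{D:A} becomes
\begin{equation}\label{E:split}
A=\sum_{|I|=2}\bigl(L_I-D(d^2P_I)\bigr)+\sum_{|I|=3}L_I .
\end{equation}

Call $I$ \textbf{local} if $|I|\geq2$ and all its members lie over the same point
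$x\in X$. The other subsets in \eqref{E:split} have $P_I=0$ and can be discarded. If $I$
is local, then $v_I(b)$ is a screen over $x$ for \emph{every} $b$. Indeed, $x$ is blown
up in $W_b$, because either a component $Z_b$ or two distinct marked points of $W_b$ lie
over it.

\subsection{Effectivity of \texorpdfstring{$L_I$}{LI}}

\begin{lem}\label{L:coords}
Let $a$ be a core over $x$, and let $q$ be a point of $a$. Let $P\leq P_a$ be a path
such that $v_P(b)$ is a screen for every $b$.
\begin{enumerate}
\item There are sections $y_1,\dots,y_N\in H^0(\cC,H_P)$ that have no common zero with
$y_0\in H^0(\cC,H_P-L_P)$. For every $b$, they restrict on the part of $C_b$ in
$W_{v_P(b)}$ to the composite of $f$ with a frame that puts $q$ at the origin. The
section $y_0$ vanishes on the other components of $C_b$.
\item Let $q'$ be a point of a core $a'$ with $P\leq P_{a'}$. There is an element
$\delta(q',q)\in H^0(B,L_P)^{\oplus N}$ whose value at each $b$ is the position of $q'$
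in that frame.
\end{enumerate}
\end{lem}

\begin{proof}
If $q$ is a marking, substitute it as the second variable in Lemma~\ref{L:rescale}.
Suppose that $a=Z$, and put $\cC^\circ=\st^{-1}(Z^\circ\times B)$. By
Lemma~\ref{L:cores}(2), we can pull the sections of Lemma~\ref{L:rescale} back to
$\cC\times_B\cC^\circ$. The morphism $\cC\times_B\cC^\circ\to\cC\times Z^\circ$ is a flat
base change of $\st$, so it pushes $\cO$ forward to $\cO$. The sections therefore descend
to $\cC\times Z^\circ$, and we restrict them to $\cC\times\{q\}$. This proves (1).

The quotients $y_\alpha/y_0$ are sections of $L_P$ on $f^{-1}(\cW_P^\circ)$. If $q'$ is a
marking, restrict them to it. Otherwise descend them along $\st$ and restrict to
$\{q'\}\times B$. This proves (2).
\end{proof}

\begin{prop}\label{P:L}
For every local $I$, the line bundle $L_I$ has a nonzero section.
\end{prop}

\begin{proof}
Fix $b$, and put $v=v_I(b)$. By Lemma~\ref{L:coords}(2), it suffices to find two points
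of members of $I$ with different positions in a frame of $v$. If some member is a
component lying in $v$, take two general points of that component. Otherwise each member
is a marking on $v$ or lies strictly below $v$. By the definition of $v$, they do not all
lie below the same edge from $v$ to a child. Marked points and blown-up points of $v$ are
pairwise distinct, and each marking occurs only once in $\fA$. So two members have
different positions.
\end{proof}

\subsection{Self-intersection of \texorpdfstring{$H_P$}{HP}}

\begin{lem}\label{L:int}
Consider any family of stable ramified maps over a smooth connected projective curve. Let
$F$ be a line bundle on its total curve $\cC$, and put $\phi(e)=\deg(F|_{C_e})$. Then
$F\cdot E(\nu)=\deg D(\phi\nu)$ for every edge weight $\nu$.
\end{lem}

\begin{proof}
After a finite \'etale base change, the cover of persistent edges is trivial. By
additivity, we may assume that $\nu$ is the indicator function of one persistent edge, or
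of one nonpersistent edge $e$ of one fiber.

In the second case, let $j$ be the order of vanishing of $t_e$. The section $z_e$
vanishes only on $C_e$, and $\tau_e$ is a unit at the generic points of $C_e$. So the
divisor of $z_e$ has cycle $j[C_e]$, and both sides equal $j\phi(e)$.

In the first case, \eqref{E:adm} shows that $\cC=\cC^+\cup\cC^-$, where $\cC^-$ has
fibers $C_e$, and that the two parts meet along the nodes over $e$. Let $\Sigma$ be the
curve of these nodes, with multiplicities $\ell_p$. Then $\Sigma$ is the divisor of $z_e$
on $\cC^+$, and the divisor of $\tau_e$ on $\cC^-$. Therefore
\[
F\cdot E(\nu)=F\cdot\Sigma+\bigl(\phi(e)\deg D(\nu)-F\cdot\Sigma\bigr)
=\deg D(\phi\nu).\qedhere
\]
\end{proof}

\begin{cor}\label{C:chow}
For every path $P$ on a vertical family, $\pi_*(H_P^2)\equiv-D(dP)$.
\end{cor}

\begin{proof}
Both sides commute with pullback to smooth projective curves, so we may assume that the
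base is such a curve. We have $H^2=0$, since $H$ is pulled back from $C_0$. We have
$H\cdot E(P)=0$ by Lemma~\ref{L:int}, since each $C_e$ is contracted in $X$. Hence
$H_P^2=-H_P\cdot E(P)$. By Lemma~\ref{L:int}, it remains to check that
\begin{equation}\label{E:deg}
\deg(H_P|_{C_e})=d_e\qquad\text{whenever }P(e)=1 .
\end{equation}
Consider the contribution of an edge $e'$ of the path to $\deg(E(P)|_{C_e})$. If $e'$ is
above $e$, it is $0$, because $\tau_{e'}$ has no zero on $C_e$. If $e'=e$, it is $-d_e$,
because $\tau_e$ has $d_e$ zeros on $C_e$. If $e'$ is below $e$, we get $-d_{e'}$ from
$C_{e'}$ and $+d_{e'}$ from the zeros of $z_{e'}$ on the rest of $C_e$. This proves
\eqref{E:deg}.
\end{proof}

\begin{lem}\label{L:lead}
Let $P$ be as in Lemma~\ref{L:coords}, and let $e$ be its lowest edge in the generic tree
$\Gamma$. Then $-D(dP)-d_eL_P$ is effective up to $\equiv$.
\end{lem}

\begin{proof}
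Take $y_0,\dots,y_N$ from Lemma~\ref{L:coords}. The bundle $H_P$ is generated by
$y_1,\dots,y_N$ on the zero locus of $y_0$. The scheme $\cC$ is reduced, and each
irreducible component $Y$ dominates $B$.

If $y_0$ vanishes on $Y$, then $H_P^2\cap[Y]$ is represented by an effective cycle.
Otherwise the divisor of $y_0$ on $Y$ represents $(H_P-L_P)\cap[Y]$, and $H_P$ is
globally generated on this divisor. Then $H_P(H_P-L_P)\cap[Y]$ is represented by an
effective cycle. The components of the second type cut out $C_e$ on a general fiber, and
$H_P$ has degree $d_e$ on $C_e$ by \eqref{E:deg}. Summing over $Y$ and pushing forward, we
find that $\pi_*(H_P^2)-d_eL_P$ is effective. Now apply Corollary~\ref{C:chow}.
\end{proof}

\subsection{Effectivity of \texorpdfstring{$A$}{A}}

\begin{notn}\label{N:Q}
Let $I$ be a local pair over $x$. Let $K_I$ be the set consisting of $0$ and the values
of $d$ on the edges of $P_I$ in $\Gamma$. By Lemmas~\ref{L:dw}(3) and \ref{L:cores}(3),
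the function $d$ is nonincreasing along $P_I$ in every fiber, and it starts at $d_x$. So
we can write $K_I=\{0=j_0<j_1<\dots<j_s=d_x\}$.

For $j\in K_I$, let $P_{I,j}$ be the path formed by the edges of $P_I$ with $d\geq j$. It
is nonempty in every fiber. Put
\begin{equation}\label{E:Q}
Q_{I,j}=-D\bigl((d-j)_+P_I\bigr)=-D(dP_{I,j})-jL_{P_{I,j}} .
\end{equation}
Let $\varepsilon_I$ be the function on $[0,d_x]$ given by
$\varepsilon_I(d)=(d-j_i)(j_{i+1}-d)$ for $j_i\leq d\leq j_{i+1}$.
\end{notn}

\begin{prop}\label{P:eff}
Let $I$ be a local pair. Each $Q_{I,j}$ is effective up to $\equiv$, and $Q_{I,j_s}=0$.
There are positive integers $\alpha_0,\dots,\alpha_{s-1}$ such that
\begin{equation}\label{E:convex}
-D(d^2P_I)=\sum_{i=0}^{s-1}\alpha_iQ_{I,j_i}+D\bigl(\varepsilon_I(d)P_I\bigr),
\end{equation}
and the canonical section of the last term is nonzero. Consequently, $A$ is effective up
to $\equiv$ on every vertical family.
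\end{prop}

\begin{proof}
If $j>0$, the lowest edge of $P_{I,j}$ in $\Gamma$ has $d=j$, so Lemma~\ref{L:lead}
applies directly to \eqref{E:Q}. For $j=0$, the same lemma applied to $P_I$ shows that
$Q_{I,0}-j_1L_I$ is effective up to $\equiv$, and $L_I$ is effective by
Proposition~\ref{P:L}. We have $Q_{I,j_s}=0$ because $d\leq d_x$ on $P_I$.

The function $d^2+\varepsilon_I(d)$ is the piecewise linear interpolation of $d^2$ at the
points of $K_I$. Its slope on $[j_i,j_{i+1}]$ is $j_i+j_{i+1}$. It therefore equals
$\sum_{i<s}\alpha_i(d-j_i)_+$, with $\alpha_0=j_1$ and $\alpha_i=j_{i+1}-j_{i-1}$ for
$i>0$. This gives \eqref{E:convex}. The edge weight $\varepsilon_I(d)P_I$ is nonnegative
and vanishes on $\Gamma$, so its canonical section has no zero on $B^\circ$. The final
statement follows from \eqref{E:split} and Proposition~\ref{P:L}.
\end{proof}

\section{Ampleness of \texorpdfstring{$A$}{A}}

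\subsection{Positivity on curves}

\begin{prop}\label{P:curves}
Let $B\to\cU$ be a vertical family over a curve. If $B\to U$ is nonconstant, then
$\deg A>0$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:eff}, we have $\deg A\geq0$. Suppose that $\deg A=0$. This
hypothesis is preserved when we replace $B$ by a finite cover. Every term in
\eqref{E:split} and \eqref{E:convex} has degree zero, which gives the following.
\begin{enumerate}
\item[(i)] The bundle $L_I$ is trivial for every local $I$ with $|I|\leq3$.
\item[(ii)] We have $\deg Q_{I,j}=0$ for every local pair $I$ and every $j\in K_I$.
\item[(iii)] For a local pair $I$, every edge of $P_I$ in every fiber has $d\in K_I$.
\end{enumerate}

\noindent\textbf{Claim.} \emph{After a finite base change, every screen $v$ of $\Gamma$
admits a path $P$ and a point $q$ as in Lemma~\ref{L:coords} with the following
properties: $v_P=v$ over $B^\circ$; the bundle $L_P$ is trivial; $H_P^2=0$; and the marked
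and blown-up points of $v$ have constant positions in the resulting frames.}

\smallskip
\emph{Case 1: $v=v_I$ over $B^\circ$ for a local pair $I$.} Take $P=P_I$, and let $q$ be a
point of a member of $I$. Then $L_P$ is trivial by (i), and $H_P^2=\deg Q_{I,0}=0$ by
Corollary~\ref{C:chow} and (ii).

Let $a'$ be any core that lies in $W_v$ over $B^\circ$. We check that $P\leq P_{a'}$ on all
of $B$. This is clear if $a'$ occurs in $I$. Otherwise $I'=I\cup\{a'\}$ is a local triple.
The weight $P_I-P_{I'}$ is nonnegative and vanishes on $\Gamma$, so its canonical section
is nonzero. This is a section of $L_{I'}-L_I$, which is trivial by (i). Hence the section
has no zeros, and $P_I=P_{I'}$.

So $\delta(q',q)$ is defined for every point $q'$ of $a'$, and it is constant because $L_P$
is trivial. Every marking on $v$ is a core. Below every edge from $v$ to a child there is a
core, by Lemmas~\ref{L:dw}(2) and \ref{L:cores}(1). Thus all marked and blown-up points of
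$v$ have constant positions.

\smallskip
\emph{Case 2: $v$ is not of this form.} Then no core $Z$ lies in $v$, since two copies of
$Z$ would form a suitable pair. So all components of $f(C_b)$ in $v$ are lines. Also, $v$
has at most one point that is marked or blown up, since two such points would again give
a suitable pair. By Definition~\ref{D:map}(4), the screen $v$ has exactly one child, has no
marking, and contains a line that misses the blown-up point.

Let $e$ and $e'$ be the edges just above and just below $v$, and put $j=d_e$ and
$j'=d_{e'}$. Then $j>j'$ by Lemma~\ref{L:dw}(3). Since $w_{e'}\geq2$, there is a local pair
$I$ below $e'$. The numbers $j'<j$ are consecutive elements of $K_I$. Take $P=P_{I,j}$, and
let $q$ be a point of a member of $I$. Then $v_P=v$ over $B^\circ$, and the blown-up point
is the origin of the frame. By (iii),
\[
(d-j')_+P_I-(d-j)_+P_I=(j-j')P .
\]
Hence $(j-j')L_P=Q_{I,j'}-Q_{I,j}$ has degree zero by (ii). Then \eqref{E:Q} and
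Corollary~\ref{C:chow} give $H_P^2=0$.

It remains to trivialize $L_P$. The bundle $H_P$ is a quotient of $L_P\oplus\cO^{\oplus N}$,
so it is nef. Thus $H_P^2\cdot Y=0$ for every irreducible component $Y$ of $\cC$. Fix
$b\in B^\circ$, and a component of $C_b$ that maps to a line in $v$ missing the origin. Let
$p$ be a general point of this component, and let $Y$ be the component of $\cC$ through
$p$. Some linear combination $y$ of $y_1,\dots,y_N$ vanishes at $p$ but not on the whole
line. The divisor of $y$ on $Y$ has a component $R$ through $p$. The curve $R$ dominates
$B$, since $y$ does not vanish on the only fiber component through $p$. Since $H_P$ is nef
and $H_P^2\cdot Y=0$, we have $H_P\cdot R=0$.

Both $H_P$ and $H_P-L_P$ now have degree zero on $R$. Both have sections that do not vanish
at $p$, namely some $y_\alpha$ with $\alpha\geq1$, and $y_0$. So both are trivial on the
normalization of $R$, and hence so is $L_P$. Base change to this normalization proves the
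claim.

\smallskip
For each screen $v$, the sections $y_0,\dots,y_N$ now define a morphism $\cC\to\bP^N$ that
pulls the hyperplane class back to $H_P$. Its image has dimension at most one, because
$H_P^2=0$. So, in the frames of the claim, the part of $f(C_b)$ in $v$ lies on a fixed
curve. The blown-up points of the root are images of cores, so they are fixed. The part of
$f(C_b)$ in the root and the marked points on the root are determined by $\gamma_0$.
Finally, the components of $W_b$ are glued by their natural identifications with
$\bP(T_xX)$.

The frames therefore identify all $W_b$, for $b\in B^\circ$, with a single FM degeneration
$W$. Under these identifications the points $f(p_i)$ are fixed, and $f(C_b)$ lies on a
fixed curve $G\subset W$ with no component in the double locus.

The number of components of $C_b$ and their degrees over $G$ are bounded. Each component is
a smooth curve that covers the normalization of a component of $G$. By
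Definition~\ref{D:map}(1), this cover is \'etale away from the finite set of points lying
over the double locus or over the $f(p_i)$. In characteristic $0$ there are only finitely
many covers of bounded degree with a given branch locus. Given these covers, there are
finitely many choices for the nodes and the markings. So only finitely many isomorphism
classes occur over $B^\circ$, and $B\to U$ is constant.
\end{proof}

\subsection{Projectivity}

\begin{thm}\label{T:ample}
Let $\Theta$ be an ample line bundle on $M$. For all $a\gg0$, a positive multiple of
$A+a\Gauss^*\Theta$ descends to an ample line bundle on $U$. In particular, $U$ is a
projective scheme.
\end{thm}

\begin{proof}
Choose a finite surjective morphism $T\to\cU$ from a scheme \cite[Thm.~16.6]{LMB}. Then $T$
is proper and $T\to U$ is finite. We show by induction on $r$ that $A^r\cdot V>0$ for every
closed subvariety $V$ of dimension $r\geq1$ in a fiber of $T\to M$.

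Since $V$ is reduced, $V\to\cM$ factors through the classifying stack of the automorphism
group of one stable map. This family of stable maps becomes a product on a finite \'etale
cover of $V$. By Chow's lemma, resolution of singularities and a further finite \'etale
cover, we obtain a vertical family $B$ with a generically finite surjection $B\to V$. For
$r=1$ the assertion is now Proposition~\ref{P:curves}.

Let $r\geq2$. By the case of curves, $A$ is nef on $V$, and hence on $B$. By
Proposition~\ref{P:eff}, we have $A|_B\equiv\Delta$ for an effective divisor $\Delta$. Thus
$A^r\cdot B=A^{r-1}\cdot\Delta$. By induction, this is positive if some component of
$\Delta$ has image of dimension $r-1$ in $V$.

Suppose that no component does. Then $\Delta$ is exceptional for the birational morphism
from $B$ to the normalization of $V$ in $k(B)$. An effective exceptional divisor that is
nef must be zero, by the negativity lemma \cite[Lem.~3.39]{KM}. So $A|_B\equiv0$. This
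contradicts the case $r=1$, since $B$ contains curves that are not contracted in $V$. The
induction is complete.

By the Nakai--Moishezon criterion, $A$ is ample on every closed fiber of $T\to M$. It is
therefore relatively ample \cite[Thm.~4.7.1]{EGA}, and $A+a\Gauss^*\Theta$ is ample on $T$
for $a\gg0$. Some positive multiple of this bundle has trivial stabilizer actions, so it
descends to $U$. Since $T\to U$ is finite and surjective, the descended bundle has positive
top self-intersection on every closed integral subspace of $U$ of positive dimension. It
is ample by the Nakai--Moishezon criterion for proper algebraic spaces
\cite[Thm.~3.11]{Kol}.
\end{proof}

This proves Theorems~\ref{T:A} and \ref{T:B}. The next example shows that convexity in $d$
cannot be avoided.

\begin{ex}\label{Ex:quintic}
Let $X=\bP^2$, $g=0$ and $\mu=(1,1)$. Take an irreducible plane quintic with an ordinary
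quadruple point $x$, whose branches have directions $\theta_1,\dots,\theta_4$. Let $W$ have
two screens over $x$: a screen $v$ blown up at the origin, and its child $v'$.

Attach to the normalization of the quintic four lines in $v$ with directions
$\theta_1,\dots,\theta_4$, of which exactly the first two pass through the origin. Continue
these two by lines in $v'$, each carrying one marking, and fix the configuration in $v'$.
Up to homothety, the other two lines in $v$ depend on one parameter in $\mathbb{G}_m$. By
properness, a finite cover of this family extends to a nonconstant vertical family over a
curve $B$.

Here $\fA=I=\{p_1,p_2\}$. Every edge in every fiber belongs to $P_I$, and has $w=2$ and
$d\in\{2,3,4\}$. Let $\Delta_j$ be the degree of $D(\nu)$, where $\nu$ is the indicator
function of $d=j$. The vector $\delta(p_2,p_1)$ vanishes nowhere and has constant
direction, so $L_I$ is trivial. The resulting morphism $\cC\to\bP^2$ maps into the union of
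two fixed lines and the line at infinity, so $H_I^2=0$. Hence
\[
\Delta_2+\Delta_3+\Delta_4=0,\qquad 2\Delta_2+3\Delta_3+4\Delta_4=0 .
\]
For any integer-valued function $\phi(w,d)$, it follows that
\[
-\deg D(\phi(w,d))=\tfrac12\Delta_3\bigl(\phi(2,2)-2\phi(2,3)+\phi(2,4)\bigr).
\]
Taking $\phi=c$ gives $\Delta_3=\deg A>0$. So $-D(\phi(w,d))$ can be relatively ample only
if this second difference is positive. In particular, the total boundary $D(1)$ has degree
zero on $B$.
\end{ex}

\section{Embeddings and blow-ups}

\begin{thm}\label{T:embed}
The stack $\cU$ is a quotient stack. It admits a closed embedding into a smooth proper
Deligne--Mumford stack with projective coarse moduli space.
\end{thm}

\begin{proof}
We first show that $F=aH-E(c)$ is relatively ample on the universal curve for $a\gg0$. Let
$e$ be the edge just above a screen $v$, and let $e_1,\dots,e_h$ be the edges to its
children. We claim that
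\begin{equation}\label{E:super}
c_e>c_{e_1}+\dots+c_{e_h}.
\end{equation}
We have $w_e\geq\sum w_{e_i}$, $d_e\geq d_{e_i}$, and $w\geq2$ on all edges. For $h=0$ the
claim says that $c_e>0$. For $h\geq2$ it follows from the strict superadditivity of
$\binom w2$ and $\binom{w+1}3$. For $h=1$, stability and Lemma~\ref{L:dw}(3) give
$w_e>w_{e_1}$ or $d_e>d_{e_1}$, and either implies \eqref{E:super}.

Consider a component of $C$ in $v$, of degree $\delta>0$ in a frame. Its intersection
number $\delta_i$ with the exceptional divisor of $e_i$ is at most $\delta$. By
\eqref{E:super}, the degree $c_e\delta-\sum c_{e_i}\delta_i$ of $F$ on this component is
positive. On components in the root, $H$ has positive degree. Since $\cU$ is of finite
type, one value of $a$ works for all fibers.

For $j\gg0$, the sheaf $\pi_*(jF)$ is a vector bundle on $\cU$ whose fibers $H^0(C,jF)$
embed the curves $C$. Suppose that an automorphism of $f\colon C\to W$ acts trivially on
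this fiber. Then it is the identity on $C$, so it fixes $f(C)$ pointwise and preserves
every screen. It is the identity on the root, as it commutes with the map to $X$. Suppose
inductively that it is the identity on the parent of a screen. It then acts on that screen
by a translation or a homothety. By Remark~\ref{R:up} it fixes infinitely many points of
the affine part, so it is the identity there too.

Thus the stabilizers act faithfully on a vector bundle, and $\cU$ is a quotient stack by
\cite[Lem.~2.12]{EHKV}. In characteristic $0$, a proper Deligne--Mumford quotient stack
with projective coarse space has an embedding of the required kind \cite[\S5]{Kre}. We
conclude by Theorem~\ref{T:ample}.
\end{proof}

\begin{cor}\label{C:blowup}
Let $V$ be a reduced irreducible component of $U$ whose general point has target $W=X$. Let
$V'$ be its image in the coarse space of $\cM_{g,n}(X,\beta)$. Then $V\to V'$ is the
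blow-up of a coherent ideal.
\end{cor}

\begin{proof}
A stable ramified map with target $X$ is itself a stable map, with the same notion of
isomorphism. So $V\to V'$ is injective on a dense open subset, and hence birational. Both
varieties are projective, by Theorem~\ref{T:ample}. A birational morphism of projective
varieties is a blow-up \cite[Thm.~II.7.17]{Har}.
\end{proof}

\begin{thebibliography}{EHKV01}

\bibitem[AF17]{AF}
D.~Abramovich and B.~Fantechi, \emph{Configurations of points on degenerate varieties and
properness of moduli spaces}, Rend. Semin. Mat. Univ. Padova \textbf{137} (2017);
arXiv:1406.2166.

\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math.
Soc. \textbf{15} (2002), 27--75.

\bibitem[BM96]{BM}
K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke
Math. J. \textbf{85} (1996), 1--60.

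\bibitem[C+26]{Torelli}
S.~Canning, L.~Drakengren, J.~Feusi, D.~Holmes, A.~Iribar L\'opez, D.~Nesterov, D.~Oprea,
R.~Pandharipande, J.~Schmitt and Z.~Sun, \emph{Torelli loci, product cycles, and the
homomorphism conjecture for $\mathcal{A}_g$}, arXiv:2601.04353.

\bibitem[EHKV01]{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks},
Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem[FM94]{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of
Math. (2) \textbf{139} (1994), 183--225.

\bibitem[FP97]{FP}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology},
Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, 1997,
45--96.

\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie},
Publ. Math. IH\'ES \textbf{11} (1961).

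\bibitem[HFJR24]{HFJR}
D.~Halpern-Leistner, A.~Fernandez Herrero, T.~Jones and R.~Ramkumar, \emph{Projectivity of
the moduli of equidimensional branchvarieties}, arXiv preprint, 2024.

\bibitem[HM82]{HM}
J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves},
Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[KKO14]{KKO}
B.~Kim, A.~Kresch and Y.-G.~Oh, \emph{A compactification of the space of maps from curves},
Trans. Amer. Math. Soc. \textbf{366} (2014), 51--74. Numbering follows arXiv:1105.6143.

\bibitem[Kol90]{Kol}
J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32}
(1990), 235--268.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts
in Math. \textbf{134}, Cambridge University Press, 1998.

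\bibitem[Kre09]{Kre}
A.~Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Algebraic geometry, Seattle
2005, Proc. Sympos. Pure Math. \textbf{80}, Part 1, 2009, 259--271.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3)
\textbf{39}, Springer, 2000.

\bibitem[Moo14]{Moon}
H.-B.~Moon, \emph{Mori's program for $\overline{M}_{0,7}$ with symmetric divisors},
arXiv:1403.7225.

\bibitem[Nes24]{Nes}
D.~Nesterov, \emph{Unramified Gromov--Witten and Gopakumar--Vafa invariants},
arXiv:2405.18398.

\bibitem[PT11]{PT}
R.~Pandharipande and R.~P.~Thomas, \emph{13/2 ways of counting curves}, arXiv:1111.1552.

\end{thebibliography}

\end{document}
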